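\documentclass[11pt, letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xspace}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\WS}{\ensuremath{\mathit{WS}}\xspace}
\newcommand{\WSSS}{\ensuremath{\mathit{WS}^3}\xspace}
\newcommand{\WSP}{\ensuremath{\mathit{WSP}}\xspace}
\newcommand{\PTIME}{\ensuremath{\mathsf{P}}\xspace}
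\newcommand{\NP}{\ensuremath{\mathsf{NP}}\xspace}
\newcommand{\coNP}{\ensuremath{\mathsf{coNP}}\xspace}
\newcommand{\DP}{\ensuremath{\mathsf{DP}}\xspace}
\newcommand{\Term}{\textsc{Termination}\xspace}
\newcommand{\LT}{\textsc{LayeredTermination}\xspace}
\newcommand{\GT}{\textsc{GreedyTermination}\xspace}
\newcommand{\SC}{\textsc{StrongConsensus}\xspace}
\newcommand{\NC}{\textsc{NarrowConsensus}\xspace}
\newcommand{\pre}{\mathrm{pre}}
\newcommand{\post}{\mathrm{post}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\bin}{\mathrm{bin}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\goal}{\mathrm{goal}}
\newcommand{\nxt}{\mathrm{next}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\idle}{\mathsf{idle}}
\newcommand{\true}{\mathrm{true}}
\newcommand{\false}{\mathrm{false}}
\newcommand{\ms}[1]{\{\!\!\{#1\}\!\!\}}
\newcommand{\purse}[1]{\langle #1\rangle}

\title{\textbf{Polynomial-Time Verification of Fast and Succinct Population Protocols}}
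\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A population protocol is well-specified if, on each of its infinitely many inputs, all fair executions settle on the same answer. Deciding this property is Ackermann-hard. Blondin, Esparza, Jaax and Meyer isolated a class \WSSS of well-specified protocols that computes all Presburger predicates, contains the standard protocols, and has a membership problem in \DP.

We introduce a class \WSP that also computes all Presburger predicates and contains the standard protocols, and whose membership problem is in \PTIME. The class is moreover succinct and fast. Every quantifier-free Presburger formula $\varphi$, with coefficients in binary, is computed by a leaderless protocol of $\WSP\cap\WSSS$ that has $\poly(|\varphi|)$ states and terminates within $\poly(|\varphi|)\cdot n^2$ expected interactions on $n$ agents. We also show that a change of class is necessary: membership for \WSSS is \DP-complete, and it is \DP-hard for every class of well-specified protocols that contains \WSSS.
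\end{abstract}

\section{Introduction}

Population protocols~\cite{AADFP06} describe computation by a crowd of indistinguishable finite-state agents that meet in pairs. The input is the initial number of agents in each state, and the output is the opinion on which the agents eventually agree. The predicates computable in this way are those of Presburger arithmetic~\cite{AADFP06,AAER07}. An arbitrary protocol need not compute anything, since its agents may never agree, or may agree on different values in different executions. The \emph{well-specification problem} asks whether a given protocol avoids both defects on all inputs. It is decidable, but as hard as Petri net reachability~\cite{EGLM17}, and hence Ackermann-hard~\cite{CO21,Ler21}.

Blondin, Esparza, Jaax and Meyer~\cite{BEJM17} proposed to look for a subclass of the class \WS of well-specified protocols that is easy to recognize and still useful. Their class \WSSS computes all Presburger predicates, contains the usual benchmark protocols, and has a membership problem in \DP. To our knowledge this has remained the best bound for such a class. Later work went in other directions. Correctness of immediate and delayed observation protocols is $\mathsf{PSPACE}$-complete and $\Pi_2^p$-complete respectively~\cite{EJRW21}, but these protocols compute only some of the Presburger predicates. Stage graphs~\cite{BEHKM20} certify every correct protocol, and so cannot be found efficiently in general.

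Meanwhile, the protocols have improved. Those used in~\cite{BEJM17} to prove expressiveness are exponentially larger than the formula $\varphi$ they compute. It is now known that $\poly(|\varphi|)$ states suffice~\cite{BEGHJ20}, even together with $\poly(|\varphi|)\cdot n^2$ expected interactions, which is optimal in the number $n$ of agents~\cite{CGHE24}. Esparza~\cite{Esp21} lists among the limitations of \WSSS that many fast or small protocols fall outside it.

In this paper we ask for a class of well-specified protocols with four properties:
\begin{itemize}
\item[(a)] \emph{Expressive}: it computes all Presburger predicates.
\item[(b)] \emph{Natural}: it contains the benchmarks of~\cite{BEJM17}, and the protocols obtained from threshold and remainder protocols by products and negation.
\item[(c)] \emph{Tractable}: its membership problem is in \PTIME.
\item[(d)] \emph{Succinct and fast}: it computes every quantifier-free formula $\varphi$ with $\poly(|\varphi|)$ states and $\poly(|\varphi|)\cdot n^2$ expected interactions.
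\end{itemize}
Property~(b) excludes trivial answers, such as the set of outputs of one compiler. We first prove that neither \WSSS nor any larger class satisfies~(c), unless $\PTIME=\NP$ (Theorem~\ref{thm:hard}). We then define a class \WSP, for \emph{Well-Specified by Propagation}, and prove that it has all four properties (Theorems~\ref{thm:P} and~\ref{thm:succinct}, Proposition~\ref{prop:natural}). The protocols that establish~(d) belong to \WSSS too, so that class is also succinct and fast.

Our algorithm combines known ingredients. It uses the flow, trap and siphon constraints of~\cite{BEJM17}, and it discards transitions that eventually die, as in~\cite{BEHKM20}. Rational relaxations are solved by the maximal-support method of Fraca and Haddad~\cite{FH15}. Rational and integer relaxations were used together for Petri nets in~\cite{BER21}, and combined with local consistency for constraint satisfaction in~\cite{CZ23}. Limiting the width of learned clauses is a standard idea in SAT solving~\cite{AFT11}. Our construction takes from~\cite{BEGHJ20,CGHE24} the separate treatment of small and large populations, and the storage of numbers as powers of two. The main new difficulty is to make every step of its correctness proof visible to such a weak proof system.

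Section~\ref{sec:prelims} fixes notation. Section~\ref{sec:hard} proves the lower bound. Section~\ref{sec:class} defines \WSP and gives the membership algorithm. Section~\ref{sec:succinct} constructs the succinct protocols, and Section~\ref{sec:conclusion} concludes.

\section{Preliminaries}\label{sec:prelims}

\paragraph{Population protocols.}
A \emph{protocol} $\PP=(Q,T,\Sigma,I,O)$ has finite sets of states $Q$, transitions $T\subseteq Q^2\times Q^2$ and input symbols $\Sigma$, together with maps $I\colon\Sigma\to Q$ and $O\colon Q\to\{0,1\}$. A \emph{pair} is a multiset of two states. A transition $t=(p,q)\mapsto(p',q')$ has pairs $\pre(t)=\ms{p,q}$ and $\post(t)=\ms{p',q'}$, and effect $\Delta(t)=\post(t)-\pre(t)$. Transitions with effect zero play no role, and we omit them from $T$. States $p$ and $q$ \emph{react} if $\ms{p,q}=\pre(t)$ for some $t\in T$. The protocol is \emph{deterministic} if each ordered pair of states has at most one transition.

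A \emph{configuration} is a vector $C\in\N^Q$ whose sum $|C|$ is at least~$2$. If $C\geq\pre(t)$, then there is a \emph{step} from $C$ to $C+\Delta(t)$. A configuration without steps is \emph{terminal}. An \emph{input} is a vector $X\in\N^\Sigma$ with $|X|\geq2$, and its initial configuration $I(X)$ is obtained by extending $I$ linearly. An \emph{execution} is a sequence of steps that is infinite or ends in a terminal configuration. It is \emph{fair} if it takes infinitely often every step from a configuration that it visits infinitely often. The protocol \emph{computes} $\varphi$ if, in every fair execution from $I(X)$, from some point on all agents have output $\varphi(X)$. It is \emph{well-specified} if it computes some predicate. Running times of deterministic protocols count \emph{interactions}, each between a uniformly random ordered pair of agents.

A \emph{weight} is a function $Q\to\Q$, extended linearly to vectors. For $P\subseteq Q$ we write $C(P)=\sum_{q\in P}C(q)$.

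\begin{example}\label{ex:maj}
The majority protocol of~\cite{AAE06} has input states $A,B$ and further states $a,b$. The states $B$ and $b$ have output~$1$, and the transitions are
\[
(A,B)\mapsto(a,b),\quad (A,b)\mapsto(A,a),\quad (B,a)\mapsto(B,b),\quad (b,a)\mapsto(b,b).
\]
\end{example}

\paragraph{Potential reachability.}
A transition $t$ \emph{consumes from} $P\subseteq Q$ if $\pre(t)$ meets $P$, and \emph{produces in} $P$ if $\post(t)$ meets $P$. It \emph{enters} $P$ if it produces in $P$ without consuming from $P$, and it \emph{leaves} $P$ in the converse case. For $U\subseteq T$, the set $P$ is a \emph{$U$-trap} if no transition of $U$ leaves it, and a \emph{$U$-siphon} if none enters it.

Let $C_0,C\in\Q_{\geq0}^Q$ and $x\in\Q_{\geq0}^T$, and let $U$ be the support of $x$. Here transitions with the same $\pre$ and $\post$ are identified. We call $(C_0,x,C)$ a \emph{relaxed run} if
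\begin{itemize}
\item the \emph{flow equation} $C=C_0+\sum_t x(t)\Delta(t)$ holds,
\item no transition of $U$ produces in a $U$-trap $P$ with $C(P)=0$, and
\item no transition of $U$ consumes from a $U$-siphon $P$ with $C_0(P)=0$.
\end{itemize}
If the three vectors are integral, then $C$ is \emph{potentially reachable} from $C_0$. Every finite sequence of steps yields an integral relaxed run~\cite{BEJM17}.

\begin{observation}\label{obs:ts}
For every relaxed run and every $P\subseteq Q$:
\begin{itemize}
\item[(T)] If $C_0(P)>0$ or some transition of $U$ produces in $P$, then $C(P)>0$ or some transition of $U$ leaves $P$.
\item[(S)] If $C(P)>0$ or some transition of $U$ consumes from $P$, then $C_0(P)>0$ or some transition of $U$ enters $P$.
\end{itemize}
\end{observation}

Indeed, if the conclusion of (T) fails, then no transition of $U$ produces in $P$, so none consumes from $P$, and $C_0(P)=C(P)=0$. The proof of (S) is symmetric.

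\paragraph{The class \WSSS.}
We recall three properties from~\cite{BEJM17}.
\begin{itemize}
\item \Term: every configuration can reach a terminal one.
\item \LT: $T$ has an ordered partition $(T_1,\dots,T_k)$ such that, for every $i$, (a)~there is no infinite sequence of $T_i$-steps, and (b)~$T_i$-steps preserve the property of enabling no transition of $T_1\cup\dots\cup T_{i-1}$.
\item \SC: for every input $X$, all states that occur in terminal configurations potentially reachable from $I(X)$ have the same output.
\end{itemize}
The class \WSSS consists of the protocols with the last two properties. It is shown in~\cite{BEJM17} that \LT implies \Term, that \Term and \SC together imply well-specification, and that membership for \WSSS is in \DP, the class of intersections of an \NP language with a \coNP language.

\paragraph{Formulas and products.}
A \emph{formula} is a boolean combination of threshold atoms $a\cdot X\geq c$ and remainder atoms $a\cdot X\equiv c\pmod m$. Formulas define all Presburger predicates. The size $|\varphi|$ is measured with numbers in binary. The \emph{product} of protocols over the same alphabet has tuples of their states as states, and the tuple of their input maps as input map. A transition of the product applies a transition of one factor to the corresponding component of two agents, and leaves the other components unchanged. Its output may be any boolean function of the outputs of the components.

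\section{Classes that contain \WSSS}\label{sec:hard}

One could hope to decide membership for \WSSS faster, or to relax its definition until it becomes easy. The following theorem rules out both.

\begin{theorem}\label{thm:hard}
Membership is \DP-hard for every class $\mathcal{C}$ with $\WSSS\subseteq\mathcal{C}\subseteq\WS$, even for deterministic protocols. In particular, membership for \WSSS is \DP-complete.
\end{theorem}

\begin{proof}
Given a graph $G$ and a CNF formula $\psi$ with clauses $K_1,\dots,K_m$, it is \DP-hard to decide whether $G$ is 3-colourable and $\psi$ is unsatisfiable. We build a protocol that is in \WSSS in this case, and is not well-specified otherwise.

Each vertex $v$ has states $(v,1),(v,2),(v,3)$ and two \emph{undecided} states $(v,\alpha),(v,\beta)$. The other states are the literals of $\psi$, states $k_0,\dots,k_m$, and $\bot$. The input states are the $(v,1)$, the literals and $k_0$. The undecided states and $k_m$ have output~$1$, and all others have output~$0$. Order the undecided states linearly. The transitions are:
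\begin{enumerate}
\item $(u,c),(v,c)\mapsto(u,\alpha),(v,\alpha)$ for every edge $uv$ and $c\in\{1,2,3\}$.
\item If an undecided state meets a larger one, or a state that is not undecided, then it alone changes. State $(v,\alpha)$ becomes $(v,1)$ as first agent and $(v,\beta)$ as second agent. State $(v,\beta)$ becomes $(v,2)$ as first agent and $(v,3)$ as second agent.
\item $k_{j-1},\lambda\mapsto k_j,\lambda$ for every literal $\lambda\in K_j$.
\item Two equal undecided states, two complementary literals, or $k_m$ and $\bot$, become $\bot,\bot$.
\end{enumerate}

Suppose that $G$ is not 3-colourable, and start with one agent per vertex. No terminal configuration is reachable, and rule~2 cannot occur forever on its own. So rule~1 occurs infinitely often, and the outputs never stabilize. Suppose that $\psi$ is satisfiable, and start with $k_0$ and the literals of a satisfying assignment. Then a terminal configuration with both outputs is reached. In both cases the protocol is not well-specified.

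Now let $\chi$ be a proper 3-colouring. Give weight $0$ to $(v,\chi(v))$, weight $5$ to the other colours of $v$, and weight $2$ to $(v,\alpha)$. Give $(v,\beta)$ weight $6$ if $\chi(v)=1$, and weight $1$ otherwise. Literals get weight $1$, state $k_j$ gets $m+1-j$, and $\bot$ gets $0$. Rules 1, 3 and~4 decrease the weight, and so does one of the two orders of every pair in rule~2. Let $T_1$ consist of the transitions that decrease the weight, and let every other transition form a layer of its own. A configuration that enables nothing in $T_1$ is terminal, so \LT holds.

Finally, let $\psi$ be unsatisfiable, and let $(I(X),x,C)$ be an integral relaxed run with $C$ terminal. Undecided states react with all states, so $C$ contains none. Suppose $C(k_m)>0$. Then $C(\bot)=0$. By (T), $x$ does not use rule~4, so $C$ and $I(X)$ contain the same literals. By (S) for $\{k_j,\dots,k_m\}$, the vector $x$ uses rule~3 with some $\lambda\in K_j$, for every $j$. By (S) for $\{\lambda\}$, this literal occurs in $I(X)$. Thus $C$ contains a literal of every clause and no complementary literals, a contradiction. Hence all states of $C$ have output~$0$, and \SC holds.
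\end{proof}

\section{A class with polynomial membership: \WSP}\label{sec:class}

By the proof above, both \LT and \SC are hard to decide. We replace each by the success of a monotone propagation procedure.

\subsection{Greedy termination}

A configuration is \emph{bottom} if it is reachable from each configuration that it can reach. Every configuration can reach a bottom one. So \Term holds if no bottom configuration contains a pair $\pre(t)$. We collect such excluded pairs one at a time.

A state $p$ \emph{expels} $q$ if there is a transition $(p,q)\mapsto(p,r)$ or $(q,p)\mapsto(r,p)$ such that the configuration $\ms{p,q}$ is not reachable from $\ms{p,r}$. Let $D$ be a set of pairs. Define $K_D(p)\subseteq Q$ and $T_D(p)\subseteq T$ as the least sets such that:
\begin{itemize}
\item $K_D(p)$ contains $p$, and every $q$ with $\ms{p,q}\notin D$ that $p$ does not expel;
\item if $\pre(t)\notin D$ and the states of $\pre(t)$ lie in $K_D(p)$, then $t\in T_D(p)$ and the states of $\post(t)$ lie in $K_D(p)$.
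\end{itemize}
A \emph{T-invariant} is a vector $y\in\Q_{\geq0}^T$ with $\sum_t y(t)\Delta(t)=0$.

\begin{definition}
The pair $\pre(t)$ is \emph{derivable from $D$} if, for some state $p$ of $\pre(t)$, no T-invariant with support in $T_D(p)$ is positive at $t$. A protocol satisfies \GT if the least set of pairs closed under derivation contains $\pre(t)$ for all $t\in T$.
\end{definition}

In particular, $\pre(t)$ is derivable if $t\notin T_D(p)$, or if $t$ decreases a weight that no transition of $T_D(p)$ increases.

\begin{example}
In the majority protocol, the first transition decreases the number of $A$s and no transition increases it. So we derive $\ms{A,B}$. Since $A$ expels $b$, we then have $K_D(A)=\{A,a\}$, and we derive $\ms{A,b}$. The two remaining transitions both decrease the number of $a$s.
\end{example}

\begin{proposition}\label{prop:GT}
\GT implies \Term, and it is decidable in polynomial time.
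\end{proposition}

\begin{proof}
Assume that no bottom configuration contains a pair of $D$. Let $C\geq\pre(t)$ be bottom, and let $p$ be a state of $\pre(t)$. Fix an agent in state $p$, and let it expel the other agents as long as possible. This ends, because each expulsion is irreversible for the two agents involved. We reach a bottom configuration $C'$ whose states all lie in $K_D(p)$. By induction, all steps from configurations reachable from $C'$ use transitions of $T_D(p)$. Now $C$ is reachable from $C'$, and the step of $t$ at $C$ lies on a cycle. Counting the transitions of this cycle gives a T-invariant with support in $T_D(p)$ that is positive at $t$. So derived pairs occur in no bottom configuration.

Expulsion is a reachability question on $O(|Q|^2)$ configurations, and derivability is a linear program. Derivability is monotone in $D$, so the least closed set is obtained after $O(|Q|^2)$ derivations.
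\end{proof}

\subsection{Narrow consensus}

A violation of \SC consists of two relaxed runs from the same input. Accordingly, our \emph{variables} are the entries of a vector $z=(X,x_1,C_1,x_2,C_2)$. A \emph{literal} is a constraint $y\geq i$ or $y-y'\geq i$, where $y,y'$ are variables and $i\in\{1,2\}$, or the \emph{negation} $y\leq i-1$ or $y-y'\leq i-1$ of such a constraint. A \emph{cube} is a set of literals. For $h\in\{1,2\}$, a state $q$ and a transition $t$, we abbreviate $C_h(q)\geq1$ by $q^h$ and $x_h(t)\geq1$ by $t^h$.

We maintain a set of cubes called \emph{nogoods}. Initially, it contains $\{p^h,q^h\}$ for all distinct reacting states $p,q$, and $\{C_h(q)\geq2\}$ for all $q$ that react with themselves. Relative to the current nogoods, we define:
\begin{itemize}
\item A cube is \emph{consistent} if it includes no nogood.
\item A cube $M$ \emph{forces} a literal $\lambda$ if $\lambda\in M$ or $M\cup\{\neg\lambda\}$ is inconsistent. It \emph{pins} a variable $y$ to $0$ if it forces $y\leq0$, and to $1$ if it forces $y\geq1$ and $y\leq1$.
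\item A \emph{witness} of $M$ is a rational vector $z\geq0$ with $|X|\geq2$ that satisfies all literals forced by $M$, and such that $(I(X),x_1,C_1)$ and $(I(X),x_2,C_2)$ are relaxed runs.
\item $M$ is \emph{refuted} if it has no witness, or if the two flow equations have no solution over $\Z$, with arbitrary signs, that gives all pinned variables their values.
\end{itemize}
We add refuted cubes with at most three literals to the nogoods, until no more can be added. A refuted cube stays refuted, so the result does not depend on the order. From now on, the notions above refer to this final set.

\begin{definition}
A protocol satisfies \NC if $\{p^1,q^2\}$ is inconsistent for all states $p,q$ with $O(p)\neq O(q)$.
\end{definition}

\begin{proposition}\label{prop:NC}
Let $z$ consist of two integral relaxed runs from the same input to terminal configurations. Then every cube satisfied by $z$ is consistent and has $z$ as a witness. Consequently, \NC implies \SC. Moreover, it is decidable in polynomial time.
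\end{proposition}

\begin{proof}
The vector $z$ satisfies no initial nogood. If it satisfies no current nogood and satisfies $M$, then, being integral, it satisfies every literal forced by $M$. So $z$ is a witness of $M$ and passes the test over $\Z$, and $M$ is not refuted. The first two claims follow by induction.

There are polynomially many cubes with at most three literals, and linear equations over $\Z$ can be solved in polynomial time~\cite[Ch.~5]{Sch86}. It remains to decide whether $M$ has a witness. Consider the polyhedron given by $z\geq0$, $|X|\geq2$, the flow equations and the forced literals. If it is empty, there is no witness. Otherwise, compute a point $z$ of maximal support by linear programming. For $h=1,2$, let $U$ be the support of $x_h$. Compute the largest $U$-trap $P$ with $C_h(P)=0$ and the largest $U$-siphon $P'$ with $I(X)(P')=0$, by repeatedly deleting offending states.

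If, in both runs, no $t\in U$ produces in $P$ or consumes from $P'$, then $z$ is a witness. Otherwise take such a $t$. Every witness has its support within that of $z$, so for it $P$ is again an empty trap and $P'$ an empty siphon. Hence every witness has $x_h(t)=0$. Add this equation and repeat. There are at most $2|T|$ repetitions.
\end{proof}

To prove \NC, we assume that $\{p^1,q^2\}$ is consistent and move to other consistent cubes until we meet a contradiction. We use the following immediate facts throughout.

\begin{observation}\label{obs:moves}
\leavevmode
\begin{itemize}
\item[(a)] Subsets of consistent cubes are consistent. A consistent cube with at most three literals has a witness.
\item[(b)] If a witness of $M$ has $y>0$, then $M\cup\{y\geq1\}$ is consistent. We say that we \emph{extend} $M$ by this literal.
\item[(c)] If $p^h\in M$, then witnesses of $M$ have $C_h(q)=0$ for every $q\neq p$ that reacts with $p$. All witnesses have $C_h(q)\leq1$ for every $q$ that reacts with itself.
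\end{itemize}
\end{observation}

\begin{example}
In the majority protocol, take a witness of $\{p^1,q^2\}$ with $p\in\{A,a\}$ and $q\in\{B,b\}$. By~(c), $C_1(B)=C_1(b)=C_2(A)=0$. No transition leaves $\{A,B,b\}$, so (T) gives $C_1(A)>0$. All transitions preserve the number of $A$s minus the number of $B$s. Thus $X(A)>X(B)$ by the first run and $X(A)\leq X(B)$ by the second, a contradiction.
\end{example}

\subsection{\WSP-protocols}

We define \WSP as the class of protocols that satisfy \GT and \NC. Propositions~\ref{prop:GT} and~\ref{prop:NC} give:

\begin{theorem}\label{thm:P}
Every \WSP-protocol is well-specified, and the membership problem for \WSP is in \PTIME.
\end{theorem}

The majority protocol was treated in the examples. The rest of the next proposition is proved in Appendix~\ref{app:natural}.

\begin{proposition}\label{prop:natural}
\WSP contains the majority, broadcast, threshold, remainder and two flock-of-birds protocols used as benchmarks in~\cite{BEJM17}, for all values of their parameters. It also contains every product of threshold and remainder protocols.
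\end{proposition}

\section{\WSP is succinct and fast}\label{sec:succinct}

Proposition~\ref{prop:natural} already shows that \WSP computes all Presburger predicates, but with exponentially many states. In this section we prove the following, where $\poly$ denotes a polynomial in $|\varphi|$.

\begin{theorem}\label{thm:succinct}
Given a formula $\varphi$, one can construct in polynomial time a deterministic protocol $\PP_\varphi\in\WSP\cap\WSSS$ that computes $\varphi$ and has $\poly$ states. From every input with $n$ agents, it reaches a terminal configuration within $\poly\cdot n^2$ expected interactions.
\end{theorem}

The agents begin in \emph{small} states. For $k=2,3,\dots$, they evaluate $\varphi$ under the guess that there are exactly $k$ agents, and move on when they have counted $k+1$. If they count up to a bound $N$, they switch to \emph{large} states. There they add up their coefficients in binary counters, one per atom, and a chain of gates reads the counters.

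\subsection{The protocol}

\paragraph{Normalization.}
Let $\varphi_1,\dots,\varphi_s$ be the occurrences of atoms in $\varphi$, from left to right. Atom $\varphi_j$ is $a_j\cdot X\geq c_j$ or $a_j\cdot X\equiv c_j\pmod{m_j}$. In the latter case we assume that $c_j$ and the coefficients lie in $[0,m_j)$. Short-circuit evaluation gives a map $\nxt(j,b)\in\{j+1,\dots,s,\true,\false\}$ such that iterating $j\mapsto\nxt(j,\varphi_j(X))$ from $1$ ends in $\varphi(X)$.

Let $A\geq1$ be the maximum of $1$ and the absolute values of all constants. Multiplying remainder atoms by powers of two, we ensure $A/2<m_j\leq A$. Choose $B$ with $8sA\leq2^B<16sA$. Let $m_j^*$ be the largest multiple of $m_j$ not exceeding $2^B$, so that $2^B-m_j^*<A$ and $2m_j^*>2^B$.

Let $u_1,\dots,u_s$ be the unit vectors of $\Z^s$, and let $\|w\|=\sum_j|w_j|/(sA)$. For $\sigma\in\Sigma$, let $a_\sigma\in\Z^s$ list the coefficients of $\sigma$. Let $c\in\Z^s$ have entry $c_j$ for threshold atoms and $0$ for remainder atoms. We have $\|a_\sigma\|\leq1$.

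\paragraph{Large states.}
There is a \emph{counter} for each atom $j$. A threshold counter has positions $0,\dots,B$ and digits $-1,0,1$. A remainder counter has positions $0,\dots,B-1$ and digits $0,1$. The following are \emph{items}, and each has a value $\val\in\Z^s$.
\begin{itemize}
\item A \emph{coin} of value $\varepsilon2^bu_j$, for each counter $j$, each $0\leq b\leq B$ and each nonzero digit $\varepsilon$ of $j$. It is a \emph{top} coin if $b=B$.
\item A \emph{token} $\tau_j$ of value $m_j^*u_j$, for each remainder counter $j$.
\item The \emph{officials}. These are the \emph{anchor}, of value $c$, and, for each position $b$ of each counter $j$, the \emph{cell} $(j,b)$ with digit $d$, of value $d2^bu_j$, and the \emph{gate} $(j,b)$, of value $0$.
\end{itemize}
The \emph{role} of an official is its name without the digit. Let $\bin(w)$ be the list of coins given by the binary expansions of the entries of $w$. A \emph{single list} is a nonempty suffix of $\bin(w)$, where $w$ is some $a_\sigma$, the value of an official, or some $(2^B-m_j^*)u_j$. The \emph{starter list} $L_{\sigma\sigma'}$ is $\bin(a_\sigma)\bin(a_{\sigma'})\bin(-c)$ followed by one official of each role, with digits $0$. A \emph{double list} is a nonempty suffix of a starter list, or of $LL$ for a single list $L$.

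A \emph{body} is $\idle$, an item, a \emph{single purse} $\purse{L}_1$ for a single list $L$, or a \emph{double purse} $\purse{L}_2$ for a double list $L$. An empty purse stands for $\idle$. The value of $\idle$ is $0$, and that of a purse is the sum of the values of its items. Bodies also have a \emph{mass} $\mu$:
\[
\begin{gathered}
\mu(\idle)=0,\qquad \mu(\tau_j)=4,\qquad \mu(\purse{L}_i)=2i+\textstyle\sum_{e\text{ in }L}\mu(e),\\
\mu(e)=\|\val(e)\|\ \text{ for coins},\qquad \mu(e)=2+\|\val(e)\|\ \text{ for officials}.
\end{gathered}
\]
Single purses, officials and non-top coins are \emph{light}. All other bodies except $\idle$ have mass at least~$4$.

A \emph{large state} consists of a body and an \emph{opinion} in $\{0,1\}$, which is its output. A gate has in addition two \emph{registers}, described next.

\paragraph{Gates.}
A \emph{prefix} of counter $j$ assigns digits to some number of its highest positions, which it \emph{covers}. It is \emph{complete} if it covers all positions.
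\begin{itemize}
\item For a threshold counter, a prefix is \emph{decisive} if it is complete or has a nonzero digit. Its \emph{verdict} is false if its highest nonzero digit is $-1$, and true otherwise.
\item For a remainder counter, the completions of a prefix represent the integers of an interval $J\subseteq[0,2^B-1]$. The prefix is \emph{decisive} if it is complete or $J$ has no integer congruent to $c_j$ modulo $m_j$. Its \emph{verdict} is true if $J$ has such an integer, in which case $J$ is a single point.
\end{itemize}
We only use prefixes that have no decisive proper prefix. There are polynomially many of them, because at most $2^B/m_j+1\leq32s+1$ prefixes of each length are not decisive for a remainder counter, and at most one for a threshold counter.

Order the gates by increasing $j$, and then by decreasing $b$. Gate $(j,b)$ has a digit register $d$ and a \emph{label} register $(g,\pi)$. The \emph{pointer} $g$ lies in $\{1,\dots,s,\true,\false\}$, and it is always $1$ for the first gate. The prefix $\pi$ is either decisive and does not cover $b$, or is not decisive and covers exactly the positions above $b$.

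Let $\pi^+=\pi$ if $\pi$ is decisive, and $\pi^+=\pi d$ otherwise. If $b>0$, the gate state $\gamma$ has $\out(\gamma)=(g,\pi^+)$. If $b=0$, then $\pi^+$ is decisive, and its verdict $\nu$ is the \emph{verdict of $\gamma$}. In this case $\out(\gamma)$ has the empty prefix, and its pointer is $\nxt(j,\nu)$ if $g=j$, and $g$ otherwise. The opinion of the last gate is not free: it is $1$ exactly when the pointer of $\out(\gamma)$ is $\true$.

Let $\kappa$ be the number of large states, which is polynomial. Let $N$ be the least integer that exceeds both $8\kappa$ and twice the mass of every $\purse{L_{\sigma\sigma'}}_2$.

\paragraph{Small states.}
For fewer than $N$ agents we use a branching program.

\begin{lemma}\label{lem:bp}
One can construct in polynomial time sets of nodes $V_0=\{v_0\},V_1,\dots,V_H=\{0,1\}$, symbols $\sigma_0,\dots,\sigma_H\in\Sigma$, and maps $\delta_l\colon V_l\times\{0,\dots,2N\}\to V_{l+1}$ such that, for every input with $|X|<N$, the sequence $v_{l+1}=\delta_l(v_l,X(\sigma_l))$ ends in $v_H=\varphi(X)$.
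\end{lemma}

\begin{proof}
For $|X|<N$, a remainder atom holds iff $a_j\cdot X=c_j+im_j$ for some $0\leq i<N$. So we may assume that all atoms are thresholds. We process them in order and store the pointer of the short-circuit evaluation. To test $a\cdot X\geq c$, go through the bit positions from the lowest to the highest. At each position, add to an accumulator the numbers $X(\sigma)$ times the signed bit of their coefficients, subtract the signed bit of $c$, and halve, rounding down. After $L$ positions, where $L$ is the bit length, the accumulator is $\lfloor(a\cdot X-c)/2^L\rfloor$, and its sign gives the answer. Its absolute value stays in $O(N|\Sigma|)$ whatever numbers are read.
\end{proof}

The \emph{rounds} are the pairs $(k,l)$ with $2\leq k<N$ and $0\leq l\leq H$, ordered lexicographically. Large states count as later than all rounds. Let $\goal(k,l)=k$ for $l<H$, and $\goal(k,H)=k+1$.

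A \emph{small state} consists of a symbol $\sigma$, a round $(k,l)$, a node $v\in V_l$, and \emph{tallies} $r_0,r_1\in\N$ with $r_0+r_1<\goal(k,l)$. It is \emph{active} if $r_0+r_1>0$. Its value is $a_\sigma$ and its mass is $3$. Its output is $v$ if $l=H$, and $0$ otherwise. An agent \emph{joins} round $(k,l)$ with node $v$ by keeping its symbol $\sigma$ and setting $(r_0,r_1)$ to $(0,1)$ if $\sigma=\sigma_l$, and to $(1,0)$ otherwise. The state $I(\sigma)$ has just joined $(2,0)$ with node $v_0$.

\paragraph{Transitions.}
Rules apply to the two agents in either order. The \emph{core} transitions are given by (S1)--(S4) and (L1)--(L6). They depend only on the bodies of large states, and reset registers and free opinions to fixed defaults.
\begin{itemize}
\item[(S1)] Of two small agents in different rounds, the earlier joins the round of the later, with the node of the later.
\item[(S2)] Let two active agents of a round $(k,l)$ have summed tallies $(r_0,r_1)$. If $r_0+r_1<\goal(k,l)$, the first agent takes these tallies and the second takes $(0,0)$.
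\item[(S3)] If instead $r_0+r_1\geq\goal(k,l)$, they \emph{advance}. Let $v$ be the smaller of their nodes, in a fixed order. If $l<H$, both join $(k,l+1)$ with node $\delta_l(v,r_1)$. If $l=H$ and $k+1<N$, both join $(k+1,0)$ with node $v_0$. In the last round, agents with symbols $\sigma,\sigma'$ become $\purse{L_{\sigma\sigma'}}_2$ and $\idle$.
\item[(S4)] A small agent with symbol $\sigma$ that meets a large agent becomes $\purse{\bin(a_\sigma)}_1$. The large agent keeps its body.
\end{itemize}
For an advance $\theta$, we call $v$ its node and write $r_0(\theta),r_1(\theta)$ for its summed tallies. Advances out of the last round are \emph{triggers}.
\begin{itemize}
\item[(L1)] $\purse{eL}_i,\ \idle\mapsto\purse{L}_i,\ e$.
\item[(L2)] $\purse{L}_1,\ \purse{L}_1\mapsto\purse{LL}_2,\ \idle$.
\item[(L3)] Two equal non-top coins become the coin of twice their value and $\idle$. Two opposite top coins become $\idle,\idle$.
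\item[(L4)] Let cell $(j,b)$ with digit $d$ meet the coin $\varepsilon2^bu_j$. If $d\neq\varepsilon$, the digit becomes $d+\varepsilon$ and the coin becomes $\idle$. If $d=\varepsilon$ and $b<B$, the digit becomes $0$ and the coin becomes $\varepsilon2^{b+1}u_j$.
\item[(L5)] The top coin of a remainder counter $j$ and $\idle$ become $\tau_j$ and $\purse{\bin((2^B-m_j^*)u_j)}_1$.
\item[(L6)] If two officials $e,e'$ have the same role, the second, $e'$, becomes $\purse{\bin(\val(e'))}_1$.
\end{itemize}
The remaining transitions do not change bodies.
\begin{itemize}
\item[(C1)] Gate $(j,b)$ copies the digit of cell $(j,b)$ into its digit register, if they differ.
\item[(C2)] A gate that meets the preceding gate, in state $\gamma$, copies $\out(\gamma)$ into its label, if they differ.
\item[(V)] Let two large agents have different opinions, and suppose no other rule applies. If one is the last gate, the other adopts its opinion. Otherwise the second adopts the opinion of the first.
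\end{itemize}
This defines $\PP_\varphi$. Note that every light state has a core transition with itself, and that large states with different opinions always react.

\subsection{Linear invariants}

\begin{lemma}\label{lem:flow}
Let $(I(X),x,C)$ be a relaxed run, let $n=|X|$, and let $\rho=(k,l)$ be a round.
\begin{itemize}
\item[(a)] $\val(C)_j=a_j\cdot X$ for every $j$.
\item[(b)] Summing over the advances $\theta$ out of $\rho$, we have $\sum x(\theta)r_1(\theta)\leq X(\sigma_l)$ and $\sum x(\theta)r_0(\theta)\leq n-X(\sigma_l)$. In particular, $x(\theta)\geq1$ implies $n\geq\goal(\rho)$.
\item[(c)] If $C$ is supported on round $\rho$, then its tallies add up to $n$.
\item[(d)] If $C$ is supported on large states, then its idle and light states have total count at least $n/8$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Every transition preserves the value.

(b) Let the weight $w_1$ be $r_1$ on states of round $\rho$, be $1$ on states of earlier rounds with symbol $\sigma_l$, and be $0$ elsewhere. Initially it equals $X(\sigma_l)$. No transition increases it, and $\theta$ decreases it by $r_1(\theta)$. Define $w_0$ in the same way from $r_0$ and the other symbols.

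(c) No transition decreases the number of agents later than $\rho$. So $x$ uses no transition that increases this number. All other transitions preserve $w_0+w_1$.

(d) Inspection of the rules shows that only triggers increase the mass. For (S4) this uses $\|a_\sigma\|\leq1$. Rule (L5) turns mass at least $8$ into mass at most $7$. A trigger adds at most $N/2$, and by~(b) the total of $x$ on triggers is at most $n/N$. Hence $\mu(C)\leq3n+n/2$. So states of mass at least $4$ have total count at most $7n/8$.
\end{proof}

\begin{lemma}\label{lem:rank}
There is a weight $\rk$ with $0\leq\rk\leq\poly$ and $\rk(\idle)=0$ that every core transition decreases by at least~$1$. On large states it depends only on the body.
\end{lemma}

\begin{proof}
Let $\beta$ be $0$ on $\idle$ and tokens, $2$ on coins, and $1+\sum_{e\text{ in }L}(1+\beta(e))$ on a purse with list $L$. Single purses contain only coins. Let $K\geq1$ be an integer exceeding $\beta$ on all of them. Set $\beta=K+|d|$ on a cell with digit $d$, and $\beta=K$ on the other officials. Rules (L1)--(L4) and (L6) decrease $\beta$ and do not increase $\mu$. Rule (L5) increases $\beta$ by less than $K$ and decreases $\mu$ by at least~$1$. So we take $\rk=\beta+K\mu$ on large states.

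Let $K'$ be one more than the largest rank of a large state. On a small state, let $\rk$ be $K'$ plus twice the number of later rounds, plus $1$ if the state is active. Then (S1)--(S4) decrease $\rk$ by at least $1$ as well.
\end{proof}

\subsection{Termination}

We regard (C1) and (C2) as one \emph{copy rule} per gate and register. List first the rules (C1), and then the rules (C2) in the order of the gates. Each copy rule has a \emph{source} role and a \emph{target} register. The registers of its source are targets of earlier rules only.

\begin{proposition}\label{prop:succ-term}
$\PP_\varphi$ satisfies \GT and \LT.
\end{proposition}

\begin{proof}
No transition increases $\rk$, so the pairs of all core transitions are derivable. These include all pairs of officials with the same role, and all pairs of a small and a large state.

Assume that $D$ also contains the pairs of all copy rules before a given one. Let $t$ be a transition of that rule, with source state $p$. Every state of $K_D(p)$ with the role of $p$ equals $p$ up to its opinion. This holds for the initial members, and no transition of $T_D(p)$ changes a body or a register of that role. So all transitions of $T_D(p)$ that change the target register write the same value. They do not increase the number of target gates holding another value, and $t$ decreases it. Thus $\pre(t)$ is derivable.

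Only (V) remains. Let $p$ be a state of the last gate. For every large $q$ with the other opinion, either $\ms{p,q}\in D$, or (V) converts $q$ and yields a terminal pair, so that $p$ expels $q$. Hence all states of $K_D(p)$ are large with the opinion of $p$, and $T_D(p)=\emptyset$. This derives all pairs of (V) that involve the last gate. The same argument then applies to the first agent $p$ of any other transition of (V). So \GT holds.

For \LT, the first layer is the core. Then, for each copy rule in order and each value, one layer holds the transitions that write this value. Four layers for (V) come last: the last gate spreads $0$, the last gate spreads $1$, other agents spread $0$, and other agents spread $1$. Empty layers are dropped. Condition~(a) holds for the core by Lemma~\ref{lem:rank}, and is clear for the other layers.

For~(b), later layers do not change bodies, so a disabled core stays disabled, and each role then has at most one agent. A copy step changes nothing that earlier copy rules read or write. It does not enable another layer of its own rule, since its source is unique. Steps of (V) change no register, and the first two layers of (V) exclude each other because the last gate is unique. If the third layer is enabled while all earlier ones are disabled, there is no last gate, so the first two stay disabled. The fourth layer is enabled only if the third is.
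\end{proof}

\subsection{Consensus}

We first treat small states.

\begin{lemma}\label{lem:small}
If $p$ is small and $\{p^1,q^2\}$ is consistent, then $p$ and $q$ are in the same round $(n,H)$ and have the same node.
\end{lemma}

\begin{proof}
A small state $e$ reacts with all states outside its round. By Lemma~\ref{lem:flow}(c), a consistent cube of at most three literals that contains $e^h$ can therefore be extended by $w^h$, for an active state $w$ of that round. Any two active states of a round react. So in every witness of a cube containing $w^h$, the number $|X|$ equals the sum of the tallies of $w$, which is less than the goal of the round.

Extend $\{p^1,q^2\}$ by such a literal $w^1$, and let $n$ be the sum of the tallies of $w$. Then $2\leq n<N$. We keep $w^1$ in all cubes below, so all their witnesses have $|X|=n$.

Let $e^h$ be $p^1$ or $q^2$. If $e$ is earlier than round $(n,H)$, its round has goal at most $n$, and the previous paragraph gives $|X|<n$. If $e$ is later, apply (S) to the set of all states later than $(n,H)$. We can extend $\{w^1,e^h\}$ by $\theta^h$, for an advance $\theta$ out of $(n,H)$, and Lemma~\ref{lem:flow}(b) gives $|X|\geq n+1$. So $p$ and $q$ are in round $(n,H)$.

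A \emph{disagreement at level $l$} is a consistent cube $\{w^1,e^1,f^2\}$, where each of $e,f$ is a state of round $(n,l)$ or an advance out of it, and $e,f$ have different nodes. There is none at level $0$, since $V_0$ has one node. Consider one at level $l>0$.

The set of states of round $(n,l)$ with the node of $e$ is initially empty. It is entered only by advances out of $(n,l-1)$ that produce this node. By (S), we can extend the cube by $\theta^1$ for such an advance, and then drop $e^1$. In the same way we replace $f^2$ by some $\eta^2$. Take a witness of $\{w^1,\theta^1,\eta^2\}$. We have
\[
r_1(\theta)\leq X(\sigma_{l-1}),\qquad r_0(\theta)\leq n-X(\sigma_{l-1}),\qquad r_0(\theta)+r_1(\theta)\geq n .
\]
So $r_1(\theta)=X(\sigma_{l-1})$, and likewise $r_1(\eta)=X(\sigma_{l-1})$. Since $\theta$ and $\eta$ produce different nodes, their own nodes differ. This is a disagreement at level $l-1$. By induction there is no disagreement at level $H$.
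\end{proof}

For large states, we first show that a witness has the shape of a finished computation.

\begin{lemma}\label{lem:shape}
Let $q$ be large, and take a witness of a cube containing $q^h$. Then $C_h$ vanishes on small states, on states whose opinion differs from that of $q$, on purses, on non-top coins, and on top coins of remainder counters. For every role, it is positive on some official of that role.
\end{lemma}

\begin{proof}
The first two kinds of states react with $q$. Only triggers enter the set of large states. So, by (S), $x_h$ uses a trigger in every witness of a cube that contains $e^h$ for a large $e$.

Let $e$ be a purse or a top coin of a remainder counter, and suppose that $\{e^h\}$ is consistent. Extend it by $\theta^h$ for a trigger $\theta$. A witness of $\{e^h,\theta^h\}$ has $n\geq N$ by Lemma~\ref{lem:flow}(b). It vanishes on small and idle states, which react with $e$, and it is at most $1$ on each light state. Lemma~\ref{lem:flow}(d) gives $n/8\leq\kappa$, contradicting $N>8\kappa$. So $C_h(e)\leq0$ is forced by every cube.

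Fix a role, and let $P$ consist of its officials and of the purses that contain one. No transition leaves $P$, and every trigger produces in $P$. By (T), $C_h(P)>0$. Since $C_h$ vanishes on purses, it is positive on an official of the role.

Finally, a non-top coin $e$ reacts with every state of the cell at its position. By what we just proved, $\{e^h\}$ has no witness. So $C_h(e)\leq0$ is forced.
\end{proof}

Thus a consistent cube of at most three literals that has a large state in run $h$ can be extended by an official of any chosen role in run $h$.

\begin{lemma}\label{lem:verdict}
Let $\gamma$ be a state of gate $(j,0)$, and take a witness of a cube containing $\gamma^h$.
\begin{itemize}
\item[(a)] If $j$ is a threshold counter, then $a_j\cdot X\geq c_j$ when the verdict of $\gamma$ is true, and $a_j\cdot X<c_j$ when it is false.
\item[(b)] If $j$ is a remainder counter, then $a_j\cdot X-m_j^*C_h(\tau)$ lies in the real interval $J$ of the prefix $\pi^+$ of $\gamma$. Here $\tau$ is the state of $\tau_j$ with the opinion of $\gamma$.
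\end{itemize}
\end{lemma}

\begin{proof}
Write $\pi$ for the prefix $\pi^+$ of $\gamma$. Let $e$ be a state of a cell $(j,b)$ covered by $\pi$, with a digit different from that of $\pi$. Suppose that $\{\gamma^h,e^h\}$ is consistent. Extend it successively by states of the gates $(j,1),\dots,(j,b)$, keeping only $e^h$ and the newest gate after each extension. Two consecutive gates belong to a common consistent cube, so (C2) does not apply to them. By induction, the prefix $\pi^+$ of the gate at position $b'$ is the restriction of $\pi$ to the positions $\geq b'$. Hence the digit register of gate $(j,b)$ holds the digit of $\pi$ at $b$. Then this gate reacts with $e$ by (C1), a contradiction. So $\gamma^h$ forces $C_h(e)\leq0$.

For each covered cell, only one state $e$ is left, namely the one with the digit of $\pi$ and the opinion of $\gamma$. By Lemma~\ref{lem:shape}, the cube $\{\gamma^h,C_h(e)\leq0\}$ has no witness. So $\gamma^h$ forces $C_h(e)\geq1$, and hence $C_h(e)=1$. The same argument shows that the anchor has count exactly~$1$.

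Let the uncovered positions be $0,\dots,b-1$. For each of them and each digit, only one cell state can be populated, and its count is at most~$1$. So these cells contribute to $\val(C_h)_j$ an amount in $[-(2^b-1),2^b-1]$, which is nonnegative for a remainder counter. Now (b) follows from Lemmas~\ref{lem:flow}(a) and~\ref{lem:shape}.

For (a), the same lemmas show that $a_j\cdot X-c_j$ is the contribution of the cells and top coins of counter $j$. A top coin of sign $\varepsilon$ reacts with the top cell unless that cell has digit $\varepsilon$. So $\gamma^h$ forces the coin to be absent unless $\pi$ begins with $\varepsilon$. If $\pi$ is complete and zero, we obtain $a_j\cdot X=c_j$. Otherwise $\pi$ consists of zeros followed by a digit $\varepsilon=\pm1$ at position $b$, and $\varepsilon(a_j\cdot X-c_j)\geq2^b-(2^b-1)=1$.
\end{proof}

\begin{lemma}\label{lem:agree}
If $\gamma_1,\gamma_2$ are states of gate $(j,0)$ and $M=\{\gamma_1^1,\gamma_2^2\}$ is consistent, then they have the same verdict.
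\end{lemma}

\begin{proof}
For a threshold counter this follows from Lemma~\ref{lem:verdict}(a). For a remainder counter, suppose that the verdict of $\gamma_1$ is true and that of $\gamma_2$ is false; the other case is symmetric. Let $y_1,y_2$ be the two token variables of Lemma~\ref{lem:verdict}(b), and let $\delta=y_1-y_2$.

In every witness of a cube that includes $M$, the number $Y_h=a_j\cdot X-m_j^*y_h$ lies in the interval of $\gamma_h$. So $Y_1$ is an integer congruent to $c_j$ modulo $m_j$, and $Y_2$ is not. Since $Y_2-Y_1=m_j^*\delta$ and $|Y_2-Y_1|<2^B<2m_j^*$, we conclude that $|\delta|<2$ and that $\delta$ is not an integer.

Hence $M\cup\{\delta\geq2\}$ is refuted. Then $M\cup\{\delta\geq1\}$ forces $\delta\leq1$, and is refuted too. The same holds for $-\delta$. So $M$ forces $\delta\leq0$ and $-\delta\leq0$, and has no witness. This contradicts its consistency.
\end{proof}

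\begin{proposition}\label{prop:succ-cons}
$\PP_\varphi$ satisfies \NC, and it computes $\varphi$.
\end{proposition}

\begin{proof}
We claim that if $\gamma_1,\gamma_2$ are states of the same gate and $\{\gamma_1^1,\gamma_2^2\}$ is consistent, then $\out(\gamma_1)$ and $\out(\gamma_2)$ have the same pointer. We use induction on the gate. For the first gate, both labels have pointer~$1$. For a later gate, extend the cube by the preceding gate in run~$1$ and drop $\gamma_1^1$, and then do the same in run~$2$. As (C2) does not apply, the labels of $\gamma_1$ and $\gamma_2$ are the values of $\out$ on these two states. So their pointers agree by induction. The claim follows from the definition of $\out$ and Lemma~\ref{lem:agree}.

Now let $\{p^1,q^2\}$ be consistent. If $p$ or $q$ is small, then $O(p)=O(q)$ by Lemma~\ref{lem:small} and symmetry. Otherwise, replace $p$ and $q$ in turn by states of the last gate, which have the same opinions as $p$ and $q$. The claim gives $O(p)=O(q)$. So \NC holds, and $\PP_\varphi$ is well-specified.

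To identify the predicate, take an execution from $I(X)$ to a terminal configuration $C$. Used for both runs, it is a witness of every cube that it satisfies, by Proposition~\ref{prop:NC}. If $C$ contains a small state, the proof of Lemma~\ref{lem:small} shows that $C$ lies in round $(n,H)$ with $n=|X|$. By Lemma~\ref{lem:flow}(b), every advance out of $(n,l)$ with $l<H$ in the execution has $r_1=X(\sigma_l)$. By induction, all agents that join $(n,l)$ do so with the node $v_l$ of Lemma~\ref{lem:bp}. So the output is $\varphi(X)$.

Otherwise $C$ contains each gate exactly once, and (C2) does not apply. By Lemma~\ref{lem:verdict}, gate $(j,0)$ has verdict $\varphi_j(X)$. So the pointers follow the short-circuit evaluation of $\varphi$. The last gate has opinion $\varphi(X)$, and all agents share it.
\end{proof}

\subsection{Running time}

The next proposition completes the proof of Theorem~\ref{thm:succinct}. Its main step relates the remaining work to the number of enabled pairs, an idea also used in~\cite{CGHE24}.

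\begin{proposition}
From every input with $n$ agents, $\PP_\varphi$ reaches a terminal configuration within $\poly\cdot n^2$ expected interactions.
\end{proposition}

\begin{proof}
\emph{Small states.} Unless a later round appears first, the latest round spreads to all agents within $O(n\log n)$ expected interactions. While $i\geq2$ agents are active, two of them meet with probability at least $i(i-1)/n^2$. So after $O(n^2)$ further expected interactions, either the configuration is terminal or an advance has occurred. There are polynomially many rounds. After a trigger, all agents become large within $O(n\log n)$ expected interactions, and $n\geq N$.

\emph{Core steps.} Let $C$ be a reachable configuration of large states. By Lemma~\ref{lem:flow}(d), at least $n/8>\kappa$ agents are idle or light. Let $f(C)$ be the largest number of core steps in an execution from $C$. Core steps decrease $f$, and other steps preserve it.

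If $f(C)=0$, then no light state occurs twice, so some agent is idle. Hence there is no purse and no top coin of a remainder counter. Apart from at most $\kappa$ light agents, $C$ then contains only idle agents, tokens and top coins of threshold counters. Every role is present, by the trap argument of Lemma~\ref{lem:shape}.

For general $C$, let $e_j$ be $\tau_j$ for a remainder counter. For a threshold counter, let $e_j$ be a most frequent one of its two top coins in $C$. Let $w$ be the number of agents of $C$ whose body is none of $\idle,e_1,\dots,e_s$. Consider the weight
\[
\rk'(q)=\rk(q)-\sum_{j=1}^s\rk(e_j)\,\frac{\val(q)_j}{\val(e_j)_j}.
\]
Since values are preserved, core steps decrease $\rk'$ by at least~$1$, and other steps preserve it. We have $|\rk'(q)|\leq\poly$, because $|\val(e_j)_j|\geq2^{B-1}$ and $|\val(q)_j|\leq\poly\cdot2^B$. Moreover, $\rk'$ vanishes on $\idle$ and on the $e_j$, and it is nonnegative on top coins of threshold counters. So $\rk'(C)\leq\poly\cdot w$, while $\rk'(C')\geq-\poly$ for every reachable $C'$ with $f(C')=0$. Therefore $f(C)\leq\poly\cdot(w+1)$.

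Some state $q$ counted by $w$ occurs at least $w/\kappa$ times. If $q$ is light, it has a core transition with itself. If it is a top coin of a threshold counter, the opposite coin is at least as frequent. Otherwise it has a core transition with idle agents, and some idle or light state occurs at least $n/(8\kappa)\geq w/(8\kappa)$ times. In each case, if $w\geq16\kappa$, then $\Omega(w^2/\kappa^2)$ ordered pairs of agents enable a core transition. At least one pair does whenever $f(C)>0$. So a core step has probability at least $f(C)^2/(\poly\cdot n^2)$. The core is thus exhausted within $\sum_{f\geq1}\poly\cdot n^2/f^2=\poly\cdot n^2$ expected interactions.

\emph{Copy rules and opinions.} Now each role has exactly one agent. Once all earlier copy rules are disabled, one meeting of two specific agents disables the next one forever. This takes $\poly\cdot n^2$ expected interactions in total.

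Afterwards only (V) applies. This is a voter model in which the last gate never changes its opinion, and we use the classical argument of tracing opinions backwards in time~\cite{Lig85}. If the opinions trace back to $i$ agents other than the last gate, then one more interaction reduces $i$ with probability $i(i+1)/(n(n-1))$. All agents hold the opinion of the last gate once $i=0$. So the expected time to consensus is at most $\sum_{i\geq1}n^2/(i(i+1))=n^2$.
\end{proof}

We close with two consequences, which show how far these bounds can be improved.

\begin{corollary}
Given a protocol $\PP$ and a formula $\varphi$, it is \coNP-complete to decide whether $\PP$ belongs to \WSP and computes $\varphi$. It is \coNP-hard even when $\varphi$ is the constant $\false$.
\end{corollary}

\begin{proof}
First test membership. By \SC, a member fails to compute $\varphi$ iff some terminal $C$ with output $\neg\varphi(X)$ is potentially reachable from some $I(X)$. As in~\cite{BEJM17}, guess the supports of $X,x,C$, check the trap and siphon conditions, and guess also the truth values of the atoms. What remains is an integer program, and its feasibility is in \NP~\cite[Ch.~17]{Sch86}. For hardness, $\PP_\psi$ computes $\false$ iff no input satisfies the formula $\psi$.
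\end{proof}

\begin{remark}
Let a protocol of \WSP or \WSSS compute $x\geq c$. The integer program above, for output~$1$, has a solution with entries at most $2^{|Q|^{O(1)}}$~\cite[Ch.~17]{Sch86}, and its input is accepted. So $|Q|\geq(\log c)^{\Omega(1)}$, and the number of states in Theorem~\ref{thm:succinct} is optimal up to the degree of the polynomial. In particular, neither class can match the protocols with $O(\log\log c)$ states that exist for infinitely many $c$~\cite{Cze24}.
\end{remark}

\section{Conclusion and further work}\label{sec:conclusion}

We have shown that well-specification can be certified in polynomial time for a class that contains the standard protocols and computes every Presburger predicate. Up to polynomial factors in the size of the formula, the class achieves the state and time bounds of the best known general construction. We have also shown that membership for \WSSS is \DP-complete, and that no larger class of well-specified protocols is easier.

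Our results are about complexity. The polynomials have high degree, both in the membership test and in the construction, and we have not implemented either. It would be interesting to come close to the linear number of states that~\cite{CGHE24} achieves for large inputs. Two structural questions also remain. We do not know whether \WSP is closed under arbitrary products; we prove this only for \GT, and for products of threshold and remainder protocols. Finally, all \WSP-protocols fall silent, and a tractable class that also covers protocols based on random search would require other methods.

\appendix

\section{Missing proofs of Section~\ref{sec:class}}\label{app:natural}

We prove Proposition~\ref{prop:natural}. We write $[E]$ for the truth value of a condition $E$.

\subsection{Threshold and remainder protocols, and their products}

The \emph{threshold protocol} for $a\cdot X<c$~\cite{AADFP06,BEJM17} uses the bound $v=\max(|c|+1,\max_\sigma|a_\sigma|)$. Its states $(\ell,u,o)$ consist of a leader bit, a value in $[-v,v]$ and an opinion, which is the output. It has $I(\sigma)=(1,a_\sigma,[a_\sigma<c])$ and transitions
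\[
(1,u,o),(\ell,u',o')\mapsto(1,f,[f<c]),(0,u+u'-f,[f<c]),
\]
where $f$ is $u+u'$ clipped to $[-v,v]$.

The \emph{remainder protocol} for $a\cdot X\equiv c\pmod m$~\cite{BEJM17} has states $0,\dots,m-1$, which we call leaders, and states $\true,\false$. The states $c$ and $\true$ have output $1$, and $I(\sigma)=a_\sigma\bmod m$. Leaders $u,u'$ become $f,[f=c]$ with $f=(u+u')\bmod m$. A leader $u$ turns a non-leader into $[u=c]$.

\begin{lemma}
Threshold and remainder protocols satisfy \GT, and this property is preserved by products.
\end{lemma}

\begin{proof}
No transition increases the number of leaders, so all pairs of leaders are derivable. In the threshold protocol we next derive the pairs of transitions that change a value. The weight for this is the sum of the absolute values of the non-leaders. Then we derive those that change the opinion of the leader, using the number of leaders with $o\neq[u<c]$. In both protocols, the remaining transitions leave their leader $p$ unchanged. So $K_D(p)$ contains no other leader, and every transition of $T_D(p)$ decreases the number of agents whose output differs from that of $p$.

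Now consider a product and one of its factors. We show that all pairs of product states that project to a derived pair of the factor are derived. Let $\pre(t)$ be derivable from $D$ in the factor by means of $p$, and let $\hat D$ contain all pairs that project into $D$. Every pair that projects to $\pre(t)$ is $\pre(\hat t)$ for a lift $\hat t$ of $t$. Let $\hat p$ be a state of this pair above $p$.

If $p$ expels $q$, then $\hat p$ expels every state above $q$, because a path back would project to a path back. By induction on their definition, $K_{\hat D}(\hat p)$ projects into $K_D(p)$, and each transition of $T_{\hat D}(\hat p)$ either lifts one of $T_D(p)$ or does not change this component. A T-invariant supported in $T_{\hat D}(\hat p)$ and positive at $\hat t$ would therefore project to one supported in $T_D(p)$ and positive at $t$. So $\pre(\hat t)$ is derivable. Every transition of the product is a lift from some factor, which completes the proof.
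\end{proof}

\begin{lemma}
Every product of one or more threshold and remainder protocols satisfies \NC.
\end{lemma}

\begin{proof}
Let $\{p^1,q^2\}$ be consistent with $O(p)\neq O(q)$. Then the outputs of $p$ and $q$ differ in some component. From now on, leaders, values and opinions refer to this component. Product states react whenever their projections do.

The set of leaders is initially populated, and no transition leaves it. By (T), we can replace $p$ and $q$ in turn by leaders $e_1$ and $e_2$. These have the same opinions as $p$ and $q$, since a leader reacts with every state of the other opinion. Any two leaders react. So the consistent cube $M=\{e_1^1,e_2^2\}$ pins $C_h(e_h)$ to $1$ and all other leader variables to $0$. Let $u_h$ be the value of $e_h$.

For a remainder component, every transition preserves the sum of the values of the leaders modulo $m$. An integer solution of the flow equations with the pinned values thus gives $u_1\equiv a\cdot X\equiv u_2$. So $u_1=u_2$, and the opinions agree, a contradiction.

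For a threshold component, take a witness of $M$. Since $|X|\geq2$, some non-leader is populated in $C_h$. It does not react with $e_h$, so the opinion of $e_h$ is $[u_h<c]$. If $u_h<c$, then $u_h<v$, and $e_h$ reacts with all non-leaders of positive value. As the total value is preserved, $a\cdot X\leq u_h<c$. If $u_h\geq c$, then $u_h>-v$, and symmetrically $a\cdot X\geq c$. So both opinions equal $[a\cdot X<c]$, a contradiction.
\end{proof}

\subsection{Broadcast and flock-of-birds protocols}

These protocols have states $0,\dots,c$ and input states $0,1$, and only $c$ has output~$1$. In each of them, $c$ reacts with every other state, and no transition decreases the number of agents in $c$. So in a witness of a cube containing $q^2$ with $q<c$, we have $C_2(c)=0$, and $x_2$ uses no transition that produces $c$. We refute $\{c^1,q^2\}$ for all $q<c$. In each case one weight is decreased by all transitions, which gives \GT.

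\paragraph{Broadcast.}
Here $c=1$, and the only transition is $(1,0)\mapsto(1,1)$. It decreases the number of $0$s. The second run gives $X(1)=0$. The first gives $X(1)>0$, by (S) for $\{1\}$.

\paragraph{Flock of birds~\cite{CMS10}.}
Here $c\geq2$, and $(i,j)$ becomes $(i+j,0)$ if $i+j<c$, and $(c,c)$ otherwise. All transitions decrease the weight that is $0$ on $c$, is $1$ on $0$, and is $2$ elsewhere.

By (S), we can replace $c^1$ by $\theta^1$ for a transition $\theta$ that enters $\{c\}$. Consider the weight that maps $c$ to $0$ and every other $i$ to $i$. No transition increases it, and $\theta$ decreases it by at least $c$. So witnesses of cubes containing $\theta^1$ have $X(1)\geq c$. The second run preserves this weight, so we can replace $q^2$ by $i^2$ for some $0<i<c$. Any two positive states react. Hence a witness of $\{\theta^1,i^2\}$ has $X(1)=i<c$, a contradiction.

\paragraph{Flock of birds~\cite{CDFS11}.}
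Here $c\geq2$, and the transitions are $t_i=(i,i)\mapsto(i,i+1)$ for $0<i<c$, and $s_i=(c,i)\mapsto(c,c)$ for $i<c$. All of them increase the sum of the states. Let $P=\{1,\dots,c-1\}$. No transition increases the number of agents in $P$. The second run preserves this number, and each state of $P$ reacts with itself. So $X(1)\leq c-1$.

Take a witness of any cube containing $c^1$, and let $i\in P$. Then $C_1(i)=0$. By (S) for $\{i+1,\dots,c\}$ we have $x_1(t_i)>0$, and then (T) for $\{i\}$ gives $x_1(s_i)>0$. So the cubes $\{c^1,x_1(t)\leq0\}$ are refuted for $t\in\{t_{c-1},s_1,\dots,s_{c-1}\}$, and $c^1$ forces $x_1(t)\geq1$ for these $c$ transitions. Each of them removes one agent from $P$. Hence $X(1)\geq c$, a contradiction.

\end{document}
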